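\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bS}{\mathbf{S}}

\title{Limits of hardness condensation for nonnegative rank and
communication complexity via cover-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to a question of Hrube\v{s}, which asks whether the
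nonnegative rank of a matrix is witnessed, up to a constant factor, by
polynomially many of its rows. We also show that hardness condensation for
deterministic communication complexity must lose a constant factor.

Both results come from explicit Boolean matrices with $N$ columns in which
$\Omega(N)$ rectangles are needed to cover the $1$'s, although any $s$ rows
have deterministic communication complexity at most
$\frac{10}{11}\log N+\log\log s+O(1)$. In the other direction, we prove that
the loss in nonnegative rank is never worse than polynomial, whatever the
dimensions of the matrix.
\end{abstract}

\section{Introduction}

A Boolean matrix $M$ describes a task for two players. Alice holds a row $x$,
Bob holds a column $y$, and they send bits to each other until the transcript
determines $M(x,y)$. The \emph{deterministic communication complexity}
$\DD(M)$ is the number of bits that an optimal protocol uses on its worst
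input.

The inputs that produce a given transcript form a \emph{rectangle}, that is,
the product of a set of rows and a set of columns. This leads to several lower
bounds on $\DD(M)$. The \emph{cover number} $\Cov(M)$ is the least number of
all-one rectangles that cover the $1$'s of $M$, and the \emph{$1$-partition
number} $\chi_1(M)$ is the least number that partition them. The
\emph{nonnegative rank} $\rk_+(M)$ is the least number of nonnegative rank-one
matrices that sum to $M$. These parameters satisfy
\begin{equation}\label{eq:chain}
\Cov(M)\le \rk_+(M)\le \chi_1(M)\le 2^{\DD(M)}.
\end{equation}
Nonnegative rank is defined for all nonnegative real matrices, and in this
generality it characterizes the size of linear programming formulations of
polytopes~\cite{Yan91}.

A matrix of rank $R$ always contains an $R\times R$ submatrix of rank $R$. The
problem of \emph{hardness condensation} asks to what extent other parameters
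behave in this way. If a matrix is hard, does it have a submatrix that is almost
as hard, and whose size is not much larger than this hardness requires?

For nonnegative rank, some loss is unavoidable. Moitra~\cite{Moi16} constructed
matrices of nonnegative rank at least $4R$ in which all submatrices up to a
prescribed size have nonnegative rank at most $3R$. Hrube\v{s}~\cite{Hru24}
proved that the loss is at most logarithmic in the dimensions: if $M$ has $n$
rows and $\rk_+(M)=R$, then at most $R^3$ of its rows already have nonnegative
rank $\Omega(R/\log n)$. Restricting the columns as well costs a second
logarithm, and a similar theorem holds for $\chi_1$. He asked whether the
logarithm can be removed. We state his question with an arbitrary polynomial as
the size bound, which only makes it harder to refute.

\begin{question}[Hrube\v{s}~\cite{Hru24}]\label{q:hrubes}
Does every nonnegative matrix $M$ have a submatrix $F$ with $\poly(\rk_+(M))$
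rows such that $\rk_+(F)=\Omega(\rk_+(M))$?
\end{question}

For communication complexity, the corresponding question was raised by H.~Hatami
and recorded by G\"o\"os, Newman, Riazanov, and Sokolov~\cite{GNRS24}.
Mackenzie~\cite{Mac26} recently answered it by showing that every matrix with
$\DD(M)=c\ge4$ has a $2^{c-2}\times2^{c-2}$ submatrix of complexity at least
$c/3-O(\log c)$. His argument also shows that one need not lose more than
$O(\log\rk(M))$ bits, so $(1-o(1))c$ bits survive whenever $\log\rk(M)=o(c)$. At
the other extreme, when $\log\rk(M)=(1-o(1))c$, a maximal nonsingular submatrix
retains $(1-o(1))c$ bits. It is therefore natural to ask whether the constant
$1/3$ can be replaced by $1-o(1)$ for all matrices.

Our main theorem answers both questions in the negative.

\begin{theorem}[Main Theorem]\label{thm:main}
For every integer $\ell\ge1$, there is an explicit Boolean matrix $M$ with
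$N=2^{11\ell}$ columns such that $\Cov(M)\ge N/64$, and for every $s\ge2$, every
submatrix $F$ of $M$ with at most $s$ rows satisfies
\[
\DD(F)\le \tfrac{10}{11}\log N+\log\log s+O(1).
\]
\end{theorem}

By \eqref{eq:chain}, this matrix has $\rk_+(M)=\Theta(N)$ and
$\chi_1(M)=\Theta(N)$, while on any $\poly(N)$ rows both parameters are
$O(N^{10/11}\log N)$. Thus Question~\ref{q:hrubes} and its analogue for $\chi_1$
fail by a polynomial factor. Moreover $c=\DD(M)=\log N\pm O(1)$, and submatrices
of size $2^{O(c)}$ have complexity at most $\frac{10}{11}c+O(\log c)$. To retain
$(\frac{10}{11}+\epsilon)c$ bits, one needs $2^{2^{\epsilon c-O(1)}}$ rows. A
doubly exponential number always suffices, since a matrix of complexity $c$ has
at most $2^{2^c}$ distinct rows.

With different parameters, the same construction shows that the factor $\log n$
in Hrube\v{s}'s theorem is nearly optimal.

\begin{theorem}\label{thm:log}
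For infinitely many $n$, there is a Boolean matrix $M$ with $n$ rows and
$R=\rk_+(M)=O(\log^8 n)$ such that for every $s\ge2$, every submatrix $F$ with at
most $s$ rows satisfies
\[
\rk_+(F)\le\chi_1(F)=O\bigl(R^{7/8}\log s\bigr)
=O\left(R\cdot\frac{\log s\,\log\log n}{\log n}\right).
\]
\end{theorem}

In particular, keeping $\poly(R)$ rows loses a factor of
$\Omega(\log n/(\log\log n)^2)$.

The number of distinct rows of a real matrix is not bounded in terms of its
nonnegative rank, and the bound $\Omega(R/\log n)$ says nothing once $n\ge2^R$.
In view of Theorem~\ref{thm:log}, one might suspect that very large matrices
cannot be condensed at all. Our last result shows that they can.

\begin{theorem}\label{thm:positive}
Every nonnegative matrix of nonnegative rank $R\ge2$ has a submatrix with
$O(R\log R)$ rows and columns whose nonnegative rank is $\Omega(R^{1/5})$.
\end{theorem}

Hence a polynomial loss is both necessary and sufficient for condensing
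nonnegative rank to polynomial size. We do not determine the best exponent, which
lies between $1/5$ and $7/8$, or the best constant for $\DD$, which lies between
$1/3$ and $10/11$.

In Section~\ref{sec:main} we derive Theorems~\ref{thm:main} and~\ref{thm:log}
from a two-parameter statement, Theorem~\ref{thm:construction}, which is proved
in Section~\ref{sec:construction}. The proof of Theorem~\ref{thm:positive} is
independent of these and appears in Section~\ref{sec:positive}.

\paragraph{Related work.}
Condensation by restriction is known to incur a polynomial loss in query
complexity~\cite{GNRS24,KMN26}. A restriction in that setting can only fix
variables, whereas a submatrix may keep an arbitrary set of rows.

Our construction adapts two known ingredients. The first is the quadratic lower
bound for cover-free families~\cite{DR82,EFF85}, of which we prove a weighted
variant. The second is the existence of large fooling sets in matrices whose
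$0$'s have a small partition into rectangles. Such matrices were constructed by
Amano~\cite{Ama14} and by Shigeta and Amano~\cite{SA15}, in the language of
ordered biclique partitions.

The proof of Theorem~\ref{thm:positive} follows Hrube\v{s}'s strategy of covering
a matrix by easy submatrices~\cite{Hru24}. It uses the minimax theorem as in the
anti-checkers of Lipton and Young~\cite{LY94}. The idea of removing a logarithm
of the dimension through the dual VC dimension is taken from the sample
compression scheme of Moran and Yehudayoff~\cite{MY16}.

\section{Preliminaries}

Logarithms are binary, $[h]$ stands for $\{1,\dots,h\}$, and all implied
constants are absolute. Matrices are finite, and $M[X,Y]$ is the submatrix of $M$
with rows $X$ and columns $Y$.

The next proposition is a version of Amano's bound~\cite{Ama14} of $O(n^{2/3})$
on ordered biclique partitions of $K_n$. We include a proof because we need the
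partition to come in three parts of a particular form.

\begin{proposition}\label{prop:gadget}
For every $h$, there are Boolean matrices $E_1,E_2,E_3$, with rows and columns
indexed by $[h]^3$, such that the following hold for $E=E_1+E_2+E_3$.
\begin{enumerate}[label=(\alph*)]
\item $E_\tau(a,b)$ does not depend on the coordinate $a_\tau$.
\item $E$ is Boolean, and $E(a,a)=0$ for every $a$.
\item If $a\ne b$, then $E(a,b)=1$ or $E(b,a)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\begin{align*}
E_1(a,b)=1&\iff a_2=b_2\text{ and }a_3\ne b_3,\\
E_2(a,b)=1&\iff a_3=b_3\text{ and }a_1>b_1,\\
E_3(a,b)=1&\iff a_2\ne b_2\text{ and }(a_1,a_2)<(b_1,b_2)
\text{ lexicographically}.
\end{align*}
Property (a) is immediate, and so is $E(a,a)=0$. The first condition contradicts
the second on the third coordinate, and it contradicts the third on the second
coordinate. The third condition implies $a_1\le b_1$, which contradicts the
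second. This proves (b).

For (c), if $a_2\ne b_2$, then $E_3$ equals $1$ on one of $(a,b)$ and $(b,a)$. If
$a_2=b_2$ and $a_3\ne b_3$, then $E_1(a,b)=1$. Otherwise $a$ and $b$ differ only
in the first coordinate, and $E_2$ equals $1$ on one of the two pairs.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:positive}. A family
of sets \emph{shatters} a set $A$ if every subset of $A$ is the intersection of
$A$ with a member of the family. The \emph{VC dimension} of the family is the
largest size of a set that it shatters.

\begin{theorem}[\cite{HW87}]\label{thm:net}
Consider a family of subsets of a finite probability space, of VC dimension at
most $v$, where $v\ge1$, and let $0<\epsilon\le1/2$. With probability at least
$3/4$, a sample of $O(\frac v\epsilon\log\frac1\epsilon)$ independent points
meets every member of the family that has measure at least $\epsilon$.
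\end{theorem}

\begin{theorem}[\cite{War68}; see \cite{GJ95} for this form]\label{thm:warren}
Any $m\ge v$ real polynomials in $v$ variables, of degree at most $\Delta$, where
$\Delta\ge1$, attain at most $(8e\Delta m/v)^v$ sign patterns in $\{-1,0,1\}^m$.
\end{theorem}

We apply this bound in the manner of Goldberg and Jerrum~\cite{GJ95}.

\begin{proposition}\label{prop:vc}
Let $\{A_\theta\}$ be a family of sets indexed by points $\theta\in\R^v$. Suppose
that for each ground element $x$, there are $t$ systems of weak linear
inequalities such that $x\in A_\theta$ if and only if all of them are feasible.
Suppose also that each system has at most $m$ inequalities and $m$ variables, and
that its coefficients and right-hand sides are affine functions of $\theta$. Then
the family has VC dimension $O(v(m+\log t))$.
\end{proposition}

\begin{proof}
By Farkas' lemma, a system $Bz\le b$ is infeasible if and only if $w^Tb<0$ for
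some extreme ray $w$ of the cone $\{w\ge0: w^TB=0\}$. The support of an extreme
ray is a minimal dependent set of rows of $B$. By Cramer's rule, its nonzero
entries and the number $w^Tb$ are, up to a common factor, signed minors of
$(B\mid b)$. Hence feasibility is determined by the signs of the minors of
$(B\mid b)$.

It follows that whether $x\in A_\theta$ is determined by the signs of
$T=t2^{2m+1}$ polynomials in $\theta$ of degree at most $m$. If $j\ge v$ elements
are shattered, then Theorem~\ref{thm:warren} gives $2^{j/v}\le 8emT\cdot j/v$, so
$j=O(v\log(mT))$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:log}}\label{sec:main}

Both theorems are instances of the following statement, whose proof is given in
Section~\ref{sec:construction}.

\begin{theorem}\label{thm:construction}
Let $h\ge r\ge2$ be powers of two, and set $p=\max\{r^4,h^3\}$ and $N=r^4h^3p$.
There is an explicit $n\times N$ Boolean matrix $M$, with
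$2^{r^2/2}\le n\le Nr^{2r^2}$, such that the following hold for every $s\ge2$ and
every submatrix $F$ of $M$ with at most $s$ rows.
\begin{enumerate}[label=(\roman*)]
\item $\Cov(M)\ge N/64$.
\item $\DD(F)\le\log(N/r)+\log\log s+O(1)$.
\item $\chi_1(F)\le N\left(\dfrac{2\log s}{r^2}+\dfrac7h\right)$.
\end{enumerate}
\end{theorem}

For Theorem~\ref{thm:main}, take $h=r=2^\ell$. Then $p=r^4$ and $N=r^{11}$, so
$N/r=N^{10/11}$, and the two claims are (i) and (ii).

For Theorem~\ref{thm:log}, take $h=r^2$. Then $p=r^6$ and $N=r^{16}$. Since $M$
has $N$ columns, (i) and \eqref{eq:chain} give $R=\rk_+(M)=\Theta(r^{16})$. By
(iii),
\[
\chi_1(F)=O\left(\frac{R\log s}{r^2}\right)=O\bigl(R^{7/8}\log s\bigr).
\]
Finally, $r^2/2\le\log n=O(r^2\log r)$. This implies both $R=O(\log^8n)$ and
$r^2=\Omega(\log n/\log\log n)$, which completes the proof.

\section{Proof of Theorem~\ref{thm:construction}}\label{sec:construction}

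We begin with a covering problem that requires $\Omega(r^4)$ sets, although any
$s$ of its constraints can be met with $O(r^2\log s)$ sets. The matrix $M$ will
contain many copies of this problem. They are arranged so that no rectangle helps
with two copies, while the entries of $M$ that play no part in the covering
problem are cheap to compute.

\paragraph{A weighted cover-free problem:}
Let $\Gamma$ be the vector space over $\F_2$ with $r^2$ elements. A \emph{key} is
an element $k=(k_1,k_2)$ of $\Lambda=\Gamma\times\Gamma$, and we write
$k_3=k_1+k_2$. Two distinct keys $k,k'$ satisfy $k_\tau=k'_\tau$ for at most one
$\tau\in[3]$. If there is such a $\tau$, we call them \emph{aligned}. Each key is
aligned with $3(r^2-1)$ others. For $k\ne k'$, define
\[
w(k,k')=\begin{cases}1/r&\text{if $k$ and $k'$ are aligned,}\\
1/r^2&\text{otherwise,}\end{cases}
\]
and for $K\subseteq\Lambda\setminus\{k\}$, let $w(k,K)=\sum_{k'\in K}w(k,k')$.
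The pair $(k,K)$ is \emph{admissible} if $w(k,K)\le1/2$. A set
$Z\subseteq\Lambda$ \emph{isolates} $(k,K)$ if $k\in Z$ and $Z\cap K=\emptyset$.

\begin{lemma}\label{lem:local}
Let $t=\lfloor\log s\rfloor+1$. Given at most $s$ admissible pairs, there are
subspaces $H_1,\dots,H_t$ of $\Gamma$, each with $r$ elements, such that every
given pair $(k,K)$ is isolated by the coset $k+(H_i\times H_i)$ for some $i$.
\end{lemma}

\begin{proof}
Let $H$ be a uniformly random subspace with $r$ elements. For $k'\ne k$, we have
$k'\in k+(H\times H)$ if and only if $H$ contains the span of $k_1+k'_1$ and
$k_2+k'_2$. This span has dimension one if the keys are aligned, and dimension
two otherwise. The respective probabilities are
\[
\frac{r-1}{r^2-1}\le\frac1r
\qquad\text{and}\qquad
\frac{(r-1)(r-2)}{(r^2-1)(r^2-2)}\le\frac1{r^2}.
\]
Thus $k+(H\times H)$ meets $K$ with probability at most $w(k,K)\le1/2$. For $t$
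independent subspaces, the probability that some given pair is not isolated is at
most $s2^{-t}<1$.
\end{proof}

\begin{lemma}\label{lem:global}
If every admissible pair is isolated by a member of a family $\cZ$ of subsets of
$\Lambda$, then $|\cZ|\ge r^4/64$.
\end{lemma}

\begin{proof}
For $k\in Z\in\cZ$, let $\kappa(k,Z)$ be the minimum of $w(k,k')$ over
$k'\in Z\setminus\{k\}$, with $\kappa(k,Z)=1$ if $Z=\{k\}$. Choose $k\in\Lambda$
uniformly at random. Then form a set $K_0$ by including each $k'\ne k$
independently with probability $w(k,k')/16$, and let
\[
W=w(k,K_0)+\sum_{\substack{Z\in\cZ\\ k\in Z,\ Z\cap K_0=\emptyset}}\kappa(k,Z).
\]

We claim that $W>1/2$ for every outcome. Otherwise, no $Z$ in the sum equals
$\{k\}$, and from each of them we can add to $K_0$ a key that attains
$\kappa(k,Z)$. The resulting set $K$ has $w(k,K)\le W\le1/2$, and it meets every
member of $\cZ$ that contains $k$. This contradicts the assumption on $\cZ$.

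Next we bound the expectation of $W$. For the first term,
\[
\mathbb{E}[w(k,K_0)\mid k]=\frac1{16}\sum_{k'\ne k}w(k,k')^2
\le\frac1{16}\left(\frac{3r^2}{r^2}+\frac{r^4}{r^4}\right)=\frac14.
\]
Now fix a nonempty $Z\in\cZ$, condition on a value $k\in Z$, and put
$q=\kappa(k,Z)/16$. Each of the other keys of $Z$ enters $K_0$ with probability
at least $q$, so the expected contribution of $Z$ is at most
\[
16q(1-q)^{|Z|-1}\le\frac{16}{|Z|}.
\]
The inequality holds because $|Z|q(1-q)^{|Z|-1}$ is the probability of exactly
one success in $|Z|$ independent trials. Since $k\in Z$ with probability
$|Z|/r^4$, we obtain
\[
\frac12<\mathbb{E}[W]\le\frac14+\frac{16|\cZ|}{r^4}.\qedhere
\]
\end{proof}

\paragraph{Defining $M$:}
Let $\F$ be the field with $p$ elements, and fix injections
$\sigma:\Lambda\to\F$ and $\varphi:[h]^3\to\F$. A \emph{point} is a pair
$u=(a,z)\in[h]^3\times\F$. For a key $k$, define
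\[
L_k(u)=z-\sigma(k)\varphi(a).
\]
Throughout, we write $u=(a,z)$ and $u'=(a',z')$. If $u\ne u'$ and
$L_k(u)=L_k(u')$, then $a\ne a'$ and
$\sigma(k)=(z-z')/(\varphi(a)-\varphi(a'))$. Consequently, for $u\ne u'$,
\begin{equation}\label{eq:lines}
L_k(u)=L_k(u')\ \text{ and }\ L_{k'}(u)=L_{k'}(u')
\quad\Longrightarrow\quad k=k'\ \text{ and }\ a\ne a'.
\end{equation}

The rows of $M$ are the triples $(u,k,K)$, where $u$ is a point and $(k,K)$ is
admissible. The columns are the pairs $(u',k')$ of a point and a key, so there
are $h^3p\cdot r^4=N$ of them. With $E_1,E_2,E_3$ as in
Proposition~\ref{prop:gadget}, set
\begin{equation}\label{eq:matrix}
M\bigl((u,k,K),(u',k')\bigr)=
\begin{cases}
0&\text{if $k'\in K$ or $L_{k'}(u)\ne L_{k'}(u')$,}\\[4pt]
1-\displaystyle\sum_{\tau:\,k_\tau=k'_\tau}E_\tau(a,a')&\text{otherwise.}
\end{cases}
\end{equation}
This matrix is Boolean by Proposition~\ref{prop:gadget}(b). Note that the sum has
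all three terms when $k'=k$, and at most one term when $k'\ne k$.

In an admissible pair we have $|K|\le r^2/2$. Listing the elements of $K$ and
padding the list with copies of $k$ shows that each $k$ has at most
$(r^4)^{r^2/2}$ choices of $K$. Hence $n\le Nr^{2r^2}$. On the other hand, there
are $r^4-3r^2+2\ge r^2/2$ keys that are distinct from $k$ and not aligned with
it. Any subset of a fixed set of $r^2/2$ such keys can serve as $K$, so
$n\ge2^{r^2/2}$.

\paragraph{Lower-bounding $\Cov(M)$:}
Say that the entry in row $(u,k,K)$ and column $(u,k)$ is \emph{marked by $u$}.
Every marked entry equals $1$, since $k\notin K$ and $E(a,a)=0$.

We first show that an all-one rectangle cannot contain entries marked by two
different points $u$ and $u'$. Suppose that it does, and let their rows be
$(u,k,K)$ and $(u',k',K')$. Then
\[
M\bigl((u,k,K),(u',k')\bigr)=M\bigl((u',k',K'),(u,k)\bigr)=1.
\]
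By \eqref{eq:matrix}, this forces $L_{k'}(u)=L_{k'}(u')$ and $L_k(u)=L_k(u')$, so
$k=k'$ and $a\ne a'$ by \eqref{eq:lines}. The two displayed entries are therefore
$1-E(a,a')$ and $1-E(a',a)$. One of these is $0$ by
Proposition~\ref{prop:gadget}(c), a contradiction.

Now take a cover of the $1$'s of $M$ by all-one rectangles, and fix a point $u$.
To each rectangle $Q$ of the cover that contains an entry marked by $u$,
associate the set
\[
Z_Q=\{k'\in\Lambda:(u,k')\text{ is a column of }Q\}.
\]
Let $(k,K)$ be admissible, and let $Q$ cover the marked entry in row $(u,k,K)$.
Then $k\in Z_Q$. Since this row vanishes on every column whose key lies in $K$,
we also have $Z_Q\cap K=\emptyset$. Thus the sets $Z_Q$ isolate all admissible
pairs, and by Lemma~\ref{lem:global}, at least $r^4/64$ rectangles contain an
entry marked by $u$. Summing over the $h^3p$ points gives $\Cov(M)\ge N/64$,
which is (i).

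\paragraph{Verifying (ii):}
Apply Lemma~\ref{lem:local} to the pairs $(k,K)$ that occur in the rows of $F$.
This gives subspaces $H_1,\dots,H_t$ with $t\le2\log s$, on which the players
agree in advance. Suppose that Alice holds $(u,k,K)$ and Bob holds $(u',k')$.

Alice sends an index $i$ such that $k+(H_i\times H_i)$ isolates $(k,K)$. Bob
replies with the coset $Y=k'+(H_i\times H_i)$, which is one of $r^2$ cosets, each
of size $r^2$. Alice then announces whether $k\in Y$. So far they have used
$\log(tr^2)+O(1)$ bits, and they continue according to her answer.

\begin{enumerate}
\item Suppose that $k\notin Y$, so that $k\ne k'$. Bob sends $k'\in Y$ and
$L_{k'}(u')\in\F$, using $\log(r^2p)$ bits. If the first case of
\eqref{eq:matrix} applies, Alice announces $0$. If it does not and the keys are
not aligned, she announces $1$. Otherwise the entry is $1-E_\tau(a,a')$ for the
unique $\tau$ with $k_\tau=k'_\tau$. Alice sends $\tau$ and the two coordinates
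of $a$ other than $a_\tau$, and by Proposition~\ref{prop:gadget}(a), Bob can
announce the entry. The total cost is at most
\[
\log(tr^2\cdot r^2p\cdot h^2)+O(1)=\log(tN/h)+O(1).
\]

\item Suppose that $k\in Y$. Then $Y$ isolates $(k,K)$, so both players know that
$k'\notin K$. Alice sends $u$, using $\log(h^3p)$ bits. If
$L_{k'}(u)\ne L_{k'}(u')$, Bob announces $0$. If these values agree and
$E(a,a')=0$, he announces $1$. Otherwise there is a unique $\tau$ with
$E_\tau(a,a')=1$, and the entry is $0$ if and only if $k_\tau=k'_\tau$. Bob sends
$\tau$ and $k'_\tau$, and Alice announces the entry. Sending $k'_\tau$ takes only
$\log r$ bits, because it lies in a coset of $H_i$ that is determined by $Y$ and
$\tau$. The total cost is at most
\[
\log(tr^2\cdot h^3p\cdot r)+O(1)=\log(tN/r)+O(1).
\]
\end{enumerate}
As $h\ge r$ and $t\le2\log s$, both costs are within the bound in (ii).

\paragraph{Verifying (iii):}
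We may assume that $F$ contains all the columns of $M$. It is enough to find a
small family $\cB$ of sets of columns such that the support of every row of $F$
is a disjoint union of members of $\cB$. Indeed, pairing each member with the
rows that use it gives $\chi_1(F)\le|\cB|$.

Keep the subspaces $H_1,\dots,H_t$ from above. The family $\cB$ has two kinds of
members. First, for every point $u$ and every coset $Y$ of one of the spaces
$H_i\times H_i$, it contains
\[
B_{u,Y}=\{(u',k'): k'\in Y,\ L_{k'}(u')=L_{k'}(u),\ E(a,a')=0\}.
\]
There are at most $h^3p\cdot tr^2=tN/r^2$ such sets. Second, for every key $k'$
and every $\lambda\in\F$, it contains the \emph{block}
$\{(u',k'):L_{k'}(u')=\lambda\}$, together with the subsets of this block that
are defined by a single condition $E_\tau(a,a')=\beta$, where $\tau\in[3]$,
$a\in[h]^3$, and $\beta\in\{0,1\}$ are fixed. By
Proposition~\ref{prop:gadget}(a), each block contributes at most $6h^2+1$ sets.
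So there are at most $r^4p\cdot7h^2=7N/h$ sets of the second kind.

Consider a row $(u,k,K)$ of $F$, and let $Y$ be one of the cosets above that
isolates $(k,K)$. The support of this row lies in the blocks with $k'\notin K$
and $\lambda=L_{k'}(u)$. If $k'\notin Y$, then $k'\ne k$, and on this block the
row equals either $1$ or $1-E_\tau(a,a')$ for a single $\tau$. Its support there
is one set of the second kind. If $k'\in Y$, then $k'\notin K$, and on this block
the row equals
\[
\bigl(1-E(a,a')\bigr)+\sum_{\tau:\,k_\tau\ne k'_\tau}E_\tau(a,a').
\]
These terms have disjoint supports. The first term, taken over all $k'\in Y$,
gives $B_{u,Y}$, and each remaining term gives a set of the second kind. Hence
$\chi_1(F)\le tN/r^2+7N/h$, which proves (iii).

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

We prove the following for a sufficiently large absolute constant $C$ and every
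integer $d\ge2$:
\begin{quote}
If every submatrix of a nonnegative matrix $M$ with at most $Cd^5\log d$ rows and
columns has nonnegative rank at most $d$, then $\rk_+(M)\le Cd^5$.
\end{quote}
The theorem follows by taking the largest $d$ with $Cd^5<R$. If there is no such
$d\ge2$, then $R=O(1)$, and a single nonzero entry suffices.

Assume the hypothesis. Then $M$ has no nonsingular $(d+1)\times(d+1)$ submatrix,
so we can write $M(x,y)=\langle a_x,b_y\rangle$ with $a_x,b_y\in\R^d$.

\paragraph{Describing the easy submatrices:}
We use the correspondence between nonnegative factorizations and linear
programs~\cite{Yan91}. A \emph{formulation} is a pair $S=(U,V)$ of real
$2d\times d$ matrices. It defines a set of rows and a set of columns by
\begin{align*}
X_S&=\{x: Ua_x=V\lambda\text{ for some }\lambda\in\R^d\text{ with }\lambda\ge0\},\\
Y_S&=\{y: U^Tz=b_y\text{ and }V^Tz\ge0\text{ for some }z\in\R^{2d}\}.
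\end{align*}
If $\lambda_x$ and $z_y$ are solutions for $x\in X_S$ and $y\in Y_S$, then
$M(x,y)=z_y^TUa_x=\langle\lambda_x,V^Tz_y\rangle$. Therefore
\begin{equation}\label{eq:easy}
\rk_+(M[X_S,Y_S])\le d.
\end{equation}

Conversely, suppose that $\rk_+(M[X,Y])\le d$, and write
$M(x,y)=\langle\lambda_x,\mu_y\rangle$ on $X\times Y$ with nonnegative
$\lambda_x,\mu_y\in\R^d$. Choose $S=(U,V)$ so that the rows of $(U\mid V)$ span
the same subspace of $\R^{2d}$ as the vectors $(b_y,\mu_y)$ for $y\in Y$. Then
$Y\subseteq Y_S$. For $x\in X$, the vector $(a_x,-\lambda_x)$ is orthogonal to
this subspace, so $X\subseteq X_S$ as well.

The systems that define $X_S$ and $Y_S$ have $O(d)$ inequalities and variables.
Their data are affine in $S$ when $x$ and $y$ are fixed, and affine in $a_x$ or
$b_y$ when $S$ is fixed. For a tuple $\bS=(S_1,\dots,S_t)$ of formulations, write
$X_\bS=\bigcap_iX_{S_i}$. Proposition~\ref{prop:vc} gives the following bounds.
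\begin{enumerate}[label=(\alph*)]
\item The families $\{X_S\}_S$ and $\{Y_S\}_S$, indexed by $S\in\R^{4d^2}$, have
VC dimension $O(d^3)$. So do the families of their complements.
\item The family of sets $\{S:y\in Y_S\}$, indexed by $b_y\in\R^d$, has VC
dimension $O(d^2)$.
\item For $t=O(d^2)$, the family of sets $\{\bS:x\in X_\bS\}$, indexed by
$a_x\in\R^d$, has VC dimension $O(d^2)$.
\end{enumerate}
Let $t=O(d^2)$ be the sample size that Theorem~\ref{thm:net} requires for the VC
bound in (b) and sets of measure at least $1/2$. Put $\epsilon=1/(4t)$.

\paragraph{A fractional cover:}
We claim that there is a finitely supported distribution $\nu$ on formulations
such that, for every row $x$ and every column $y$,
\begin{equation}\label{eq:fractional}
\Pr_{S\sim\nu}[x\notin X_S]\le\epsilon
\qquad\text{and}\qquad
\Pr_{S\sim\nu}[y\notin Y_S]\le\epsilon.
\end{equation}
There are only finitely many pairs $(X_S,Y_S)$, so the minimax theorem applies.
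It therefore suffices to show that, given a distribution on the rows and a
distribution on the columns, there is a single $S$ for which the complements of
$X_S$ and $Y_S$ both have measure at most $\epsilon$.

By (a) and Theorem~\ref{thm:net}, there is a set $X$ of
$O(\frac{d^3}\epsilon\log\frac1\epsilon)=O(d^5\log d)$ rows that meets the
complement of $X_S$ whenever this complement has measure at least $\epsilon$.
Choose a set $Y$ of columns in the same way. For $C$ large enough, the hypothesis
gives $\rk_+(M[X,Y])\le d$, and hence $X\subseteq X_S$ and $Y\subseteq Y_S$ for
some $S$. For this $S$, both complements have measure less than $\epsilon$. This
proves the claim.

\paragraph{Upper-bounding $\rk_+(M)$:}
Call a tuple $\bS=(S_1,\dots,S_t)$ \emph{complete} if
$Y_{S_1}\cup\dots\cup Y_{S_t}$ contains every column. For a complete tuple,
partitioning the columns and applying \eqref{eq:easy} to each part shows that the
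rows in $X_\bS$ form a matrix of nonnegative rank at most $td$.

Draw $S_1,\dots,S_t$ independently from $\nu$. By \eqref{eq:fractional} and the
choice of $t$, the tuple $\bS$ is complete with probability at least $3/4$. By
\eqref{eq:fractional} and the union bound, each fixed row lies in $X_\bS$ with
probability at least $1-t\epsilon=3/4$. Thus, conditioned on completeness, each
row lies in $X_\bS$ with probability at least $1/2$.

Finally, apply Theorem~\ref{thm:net} to this conditional distribution and the
family in (c). We obtain $O(d^2)$ complete tuples $\bS$ whose sets $X_\bS$ cover
all the rows. Therefore $\rk_+(M)\le O(d^2)\cdot td=O(d^5)$, as required.

\end{document}
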